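\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\big[\!\!\big[#1\big]\!\!\big]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathscr{H}}
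\newcommand{\sL}{\mathscr{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Harmonic Measure on $RCD(K,N)$ Spaces]{Harmonic Measure on $RCD(K,N)$ Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem of Dahlberg, David--Jerison and Semmes on every $RCD(K,N)$ space, collapsed or not: the harmonic measure of a chord-arc domain is equivalent to the surface measure and satisfies a scale-invariant $A_\infty$ estimate. As an application, we solve the Dirichlet problem with $L^p$ boundary data. Without any connectivity assumption, we obtain Carleson estimates for bounded harmonic functions and a theorem of F.~and M.~Riesz type. On non-collapsed spaces without boundary we also prove the converse: among uniform domains with Ahlfors regular boundary, the $A_\infty$ estimate characterizes the chord-arc domains.
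\end{abstract}

\maketitle

\section{Introduction}

The basic result on the boundary behavior of harmonic functions in rough Euclidean domains is the following.

\begin{theorem}[Dahlberg \cite{Dah77}, David--Jerison \cite{DJ90}, Semmes \cite{Sem90}]\label{classical}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain or, more generally, a chord-arc domain. Then its harmonic measure is an $A_\infty$ weight with respect to the surface measure, and the Dirichlet problem is solvable in $L^p(\pO)$ for some $p<\infty$.
\end{theorem}

A large theory has grown from this theorem. Hofmann--Martell--Uriarte-Tuero \cite{HMU14} and Azzam--Hofmann--Martell--Nystr\"om--Toro \cite{AHMNT17} proved its converse for uniform domains. Hofmann--Martell--Mayboroda \cite{HMM16} showed that Carleson estimates for harmonic functions survive without connectivity, and $L^p$ solvability was characterized geometrically in \cite{AHMMT20}. Lipschitz domains in a fixed compact manifold were treated by Mitrea--Taylor \cite{MT99}, with constants depending on the metric. A recent account is \cite{Tol26}.

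The purpose of this paper is to prove Theorem \ref{classical} under a lower Ricci curvature bound alone, that is, on $RCD(K,N)$ spaces. This class contains the Ricci limit spaces and the finite-dimensional Alexandrov spaces; see \cite{GP20} for its calculus. The interior regularity of harmonic functions on these spaces is known. Weakly harmonic functions are locally Lipschitz \cite{Jia14,ZZ16}, and by the Weyl lemma of Peng--Zhang--Zhu \cite{PZZ22} the same is true of very weakly harmonic functions in $L^1_{\rm loc}$. Thus ``harmonic'' may be read in either sense below. We study the boundary counterpart, in which the boundary values are merely integrable. Quantitative rectifiability has recently been developed on $RCD$ spaces \cite{HVV23,Hyd26}, but to our knowledge no analogue of Theorem \ref{classical} was known there, nor one with uniform constants on smooth manifolds of nonnegative Ricci curvature.

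Let $(X,d,\meas)$ be an $RCD(K,N)$ space with $K\in\R$ and $1\leqslant N<\infty$, and let $\Omega\subset X$ be a bounded open set with $\pO\neq\emptyset$. For $x\in X$ we put $\delta(x):=d(x,\pO)$, and we choose $\hat x\in\pO$ with $d(x,\hat x)=\delta(x)$. For $z\in\Omega$ we put $B^z:=B_{2\delta(z)}(\hat z)$.

\begin{definition}\label{def-cad}
Let $L\geqslant 2$. In the first three conditions below, $\xi\in\pO$ and $0<r\leqslant\diam\Omega$ are arbitrary.
\begin{itemize}
\item[(R)] \emph{Ahlfors regularity in codimension one.} There is a Borel measure $\sigma$ on $\pO$, called the surface measure, such that
$$L^{-1}\frac{\meas(B_r(\xi))}{r}\leqslant\sigma(B_r(\xi))\leqslant L\,\frac{\meas(B_r(\xi))}{r}.$$
\item[(I)] \emph{Interior corkscrews.} $B_r(\xi)\cap\Omega$ contains a ball of radius $r/L$.
\item[(E)] \emph{Exterior corkscrews.} $B_r(\xi)\setminus\Omega$ contains a ball of radius $r/L$.
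\item[(U)] \emph{Uniformity.} Any $x,y\in\Omega$ are joined by a unit speed curve $c:[0,\ell]\to\Omega$ with $\ell\leqslant L\,d(x,y)$ and $\delta(c(t))\geqslant L^{-1}\min\{t,\ell-t\}$.
\end{itemize}
We call $\Omega$ a \emph{chord-arc domain} if all four conditions hold. By \emph{the data} we mean $N$, $L$ and $\kappa:=\max\{-K,0\}(\diam\Omega)^2$.
\end{definition}

In $\R^n$ this is the usual notion. Under (R), the Dirichlet problem with continuous boundary values is solvable, and it defines the harmonic measures $\omega^z$, $z\in\Omega$ (see Lemma \ref{lem-hm}).

The difficulty can be seen as follows. Definition \ref{def-cad} is invariant under bi-Lipschitz changes of the metric, and so are the doubling property, the Poincar\'e inequality and Gaussian heat kernel bounds. The conclusion of Theorem \ref{classical} is not. By Caffarelli--Fabes--Kenig \cite{CFK81} and Modica--Mortola \cite{MM81}, the harmonic measure of ${\rm div}(A\nabla\,\cdot)$ in a smooth domain may be singular even when $A$ is continuous. On an Alexandrov space the coefficients of the Laplacian may be discontinuous on a dense set. The curvature bound must therefore enter in a precise way. On the other hand, the Euclidean proofs rest on Lipschitz graphs or on singular integrals, whereas an $RCD(K,N)$ space need not contain any open subset which is a manifold \cite{HNW25}, and its apparent dimension may change with the scale.

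Our main result is the following.

\begin{theorem}\label{thm-main}
Let $\Omega$ be a chord-arc domain in an $RCD(K,N)$ space with $K\in\R$ and $1\leqslant N<\infty$. Then $\omega^z$ and $\sigma$ are mutually absolutely continuous for each $z\in\Omega$, and
\begin{equation}\label{Ainfty}
\omega^z(E)\leqslant C\Big(\frac{\sigma(E)}{\sigma(B^z)}\Big)^{\gamma}\qquad\text{for all } z\in\Omega\text{ and all Borel sets }E\subset\pO.
\end{equation}
The constants $C$ and $\gamma\in(0,1)$ depend only on the data.
\end{theorem}

\begin{remark}
The estimate \eqref{Ainfty} is the $A_\infty$ property in its scale-invariant form. It amounts to an $L^{q}$ bound, $q>1$, for the Poisson kernel $d\omega^z/d\sigma$. No lower volume bound is involved, and for $K=0$ the constants depend only on $N$ and $L$. Taking $X=(\R^n,d_g,{\rm vol}_g)$ with $g$ a uniformly elliptic $RCD$ metric, one obtains \eqref{Ainfty} on all bounded Euclidean chord-arc domains for a class of operators with discontinuous coefficients. It includes the uniformly elliptic conical coefficients of nonnegative curvature of \cite{PZZ22}.
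\end{remark}

The first application is to the Dirichlet problem. For a function $u$ on $\Omega$ and $\xi\in\pO$, let
$$u^*(\xi):=\sup\{|u(z)|:\ z\in\Omega,\ d(z,\xi)\leqslant 2L\,\delta(z)\}$$
be the nontangential maximal function.

\begin{corollary}\label{cor-Lp}
In the situation of Theorem \ref{thm-main}, let $1/\gamma<p<\infty$ and $g\in L^p(\sigma)$. Then $u(z):=\int g\,d\omega^z$ is harmonic in $\Omega$, it converges nontangentially to $g$ at $\sigma$-almost every point, and
\begin{equation}\label{Dp}
\|u^*\|_{L^p(\sigma)}\leqslant C_p\|g\|_{L^p(\sigma)},
\end{equation}
where $C_p$ depends only on $p$ and the data.
\end{corollary}

A part of the result needs no connectivity at all.

\begin{theorem}\label{thm-cme}
Let $\Omega$ be a bounded open set in an $RCD(K,N)$ space satisfying {\rm(R)}, {\rm(I)} and {\rm(E)}.

{\rm(1)} For every bounded harmonic function $v$ on $\Omega$, every $\xi\in\pO$ and $0<r\leqslant\diam\Omega$,
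$$\int_{\Omega\cap B_r(\xi)}|\nabla v|^2\,\delta\dm\leqslant C\,\|v\|^2_{L^\infty(\Omega)}\,\sigma(B_r(\xi)),$$
where $C$ depends only on the data.

{\rm(2)} If $F\subset\pO$ is a Borel set with $\omega^z(F)=0$ for all $z\in\Omega$, then $\sigma(F)=0$.
\end{theorem}

Finally, we show that on non-collapsed spaces the exterior condition is also necessary. Recall from \cite{DPG18,BNS22} that an $RCD(K,n)$ space $(X,d,\mathcal H^n)$ has \emph{no boundary} if the half-space $\R^n_+$ is not a tangent cone at any point.

\begin{theorem}\label{thm-converse}
Let $(X,d,\mathcal H^n)$ be an $RCD(K,n)$ space with no boundary, $n\geqslant3$, and let $\Omega$ be a bounded open set satisfying {\rm(R)}, {\rm(I)} and {\rm(U)}. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is a chord-arc domain (possibly with a larger $L$);
\item \eqref{Ainfty} holds for some $C$ and $\gamma\in(0,1)$;
\item \eqref{Dp} holds for some $p\in(1,\infty)$ and all $g\in C(\pO)$.
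\end{enumerate}
\end{theorem}

The absence of boundary is needed: an open Euclidean half-ball, viewed in the closed half-space $X=\R^n_+$, satisfies (2) but not (1). We do not prove a converse on collapsed spaces.

Let us describe the proof of Theorems \ref{thm-main} and \ref{thm-cme}, which uses no charts and does not rely on Theorem \ref{classical}. Let $\Phi$ be the Gaussian distribution function and $h_s:=\Phi^{-1}(P_{s^2/2}\one_\Omega)$, where $P_t$ is the heat flow. If $\Omega$ is a half-space, then $sh_s$ is the signed distance to $\pO$. On an $RCD(0,N)$ space, an inequality of Bakry--Ledoux says that $sh_s$ is always $1$-Lipschitz. We show that the defect $1-s^2|\nabla h_s|^2$ is summable over the scales, and that it controls higher derivatives through exact identities. From $h_s$ we then build a function $D$ comparable to $\delta$. Up to two end terms, $\Delta D$ is the sum of a term with a sign and a term which is bounded, roughly speaking, in $H^{-1/2}$. Both theorems follow by testing $\Delta D$ with the logarithm of a positive harmonic function.

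Several ingredients have precedents. The function $\Phi^{-1}(P_tf)$ comes from Bakry--Ledoux \cite{BL96}, and Mossel--Neeman \cite{MoN15} used it to measure closeness to half-spaces in Gauss space. Ambrosio--Bru\`e--Semola \cite{AmBS19} used the heat flow of $\one_\Omega$ to identify blow-ups of sets of finite perimeter in $RCD$ spaces. Integration by parts against a regularized distance follows the Euclidean works \cite{DFM19,Fen22,FLM22}, where the distance is defined differently and is estimated by means of uniform rectifiability. The last step of the proof of Theorem \ref{thm-main} adapts an argument of Bennewitz--Lewis \cite{BeL04}. The converse in Theorem \ref{thm-converse} is reduced to the Euclidean case by a blow-up.

\medskip
\textbf{Organization of the paper.} Section \ref{sec2} collects known facts. In Section \ref{sec3} we construct the regularized distance. Theorem \ref{thm-cme}(1) is proved in Section \ref{sec4}. Theorem \ref{thm-cme}(2), Theorem \ref{thm-main} and Corollary \ref{cor-Lp} are proved in Section \ref{sec5}, and Theorem \ref{thm-converse} in Section \ref{sec6}.

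\section{Preliminaries}\label{sec2}

We rescale so that $\diam\Omega=1$; then $X$ is an $RCD(-\kappa,N)$ space. We always assume (R). The letters $c,C,C_1,\dots$ denote positive constants depending only on the data.

The space $X$ is proper and geodesic. It satisfies the Bishop--Gromov inequality, so $\meas$ is locally doubling, and it supports a local Poincar\'e inequality \cite{Raj12}. We use the locality, the chain rule and the Leibniz rule for $\nabla$ and $\Delta$ as in \cite{GP20}. By (R), $\sigma$ is a doubling measure on $\pO$. Using a maximal $s$-separated subset of $\pO$, we get
\begin{equation}\label{layer}
c\,s\,\sigma(B_r(\xi))\leqslant\meas\big(B_r(\xi)\cap\{\delta<s\}\big)\leqslant C\,s\,\sigma(B_r(\xi)),\qquad \xi\in\pO,\ \ 0<s\leqslant r\leqslant1.
\end{equation}
In particular $\meas(\pO)=0$. By \cite[Lemma 3.1]{MN19}, for $x\in X$ and $r\leqslant1$ there is a Lipschitz function $\chi:X\to[0,1]$ with
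\begin{equation}\label{cutoff}
\chi=1\ \text{on}\ B_r(x),\qquad {\rm supp}\,\chi\subset B_{2r}(x),\qquad r|\nabla\chi|+r^2|\Delta\chi|\leqslant C.
\end{equation}

The heat kernel $p_t(x,y)$ has total mass one. By \cite{JLZ16} and \cite[Theorem 4]{Dav97} (see also \cite[Section 2]{PZZ22}), for $0<t\leqslant1$,
\begin{equation}\label{gauss}
p_t(x,y)\geqslant\frac{c\,e^{-d^2(x,y)/3t}}{\meas(B_{\sqrt t}(x))},\qquad
p_t(x,y)+t|\partial_tp_t(x,y)|\leqslant\frac{C\,e^{-d^2(x,y)/5t}}{\meas(B_{\sqrt t}(x))}.
\end{equation}
We write $\varphi(h):=(2\pi)^{-1/2}e^{-h^2/2}$ and $\Phi(h):=\int_{-\infty}^h\varphi$.

\begin{lemma}\label{lem-heat}
Let $A\subset X$ be a bounded Borel set such that $A$ and $X\setminus A$ have positive measure. Let $0<t\leqslant1$ and $f:=P_t\one_A$. Then $0<f<1$, and
\begin{gather}
|f-\one_A|\leqslant C\exp\big(-c\,d^2(\cdot,\partial A)/t\big),\qquad t|\Delta f|\leqslant C\min\{f,1-f\}^{1/2},\label{heat1}\\
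|\nabla\Phi^{-1}(f)|^2\leqslant\frac1{2t}+\kappa.\label{BL}
\end{gather}
\end{lemma}

\begin{proof}
The ball of radius $d(x,\partial A)$ about $x$ lies either in $A$ or in $X\setminus A$, so the first estimate follows from \eqref{gauss}. Since $\frac15=\frac16+\frac1{30}$, \eqref{gauss} also gives
$$t|\partial_tp_t(x,y)|\leqslant C\,p_t(x,y)^{1/2}\Big(\frac{e^{-d^2(x,y)/15t}}{\meas(B_{\sqrt t}(x))}\Big)^{1/2}.$$
Integrating over $A$, or over $X\setminus A$, and using the Cauchy--Schwarz inequality, we get the second estimate. Finally, the Bakry--Ledoux inequality \cite{BL96}, proved on $RCD(K,\infty)$ spaces in \cite[Proposition 3.1]{DPM21}, gives
$$|\nabla f|^2\leqslant\frac{\kappa}{1-e^{-2\kappa t}}\,\varphi\big(\Phi^{-1}(f)\big)^2,$$
where the fraction means $1/2t$ if $\kappa=0$. This fraction is at most $\frac1{2t}+\kappa$.
\end{proof}

Let $u>0$ be harmonic on $B_{2\rho}(x)$, $\rho\leqslant1$. The Cheng--Yau estimate \cite{Jia14,ZZ16} states that
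\begin{equation}\label{CY}
|\nabla\log u|\leqslant C/\rho\quad\text{on }B_\rho(x).
\end{equation}
It contains the Harnack inequality $c\leqslant u/u(x)\leqslant C$ on $B_\rho(x)$. Hence the gradient estimate, the local boundedness estimate and the Poincar\'e inequality, applied to $u/u(x)$ minus a constant, give
\begin{equation}\label{grad-osc}
\rho\,\big\||\nabla\log u|\big\|_{L^\infty(B_{\rho/4}(x))}\leqslant C\osc_{B_{\rho/2}(x)}\log u\leqslant C\rho\Big(\fint_{B_\rho(x)}|\nabla\log u|^2\dm\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem-hm}
Each $g\in C(\pO)$ has a unique extension $u\in C(\overline\Omega)$ which is harmonic in $\Omega$. It is given by $u(z)=\int g\,d\omega^z$ for Borel probability measures $\omega^z$ on $\pO$. The function $z\mapsto\omega^z(E)$ is harmonic for each Borel set $E$, and there is $\alpha>0$, depending only on the data, such that
\begin{equation}\label{decay}
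\omega^z\big(\pO\setminus B_r(\xi)\big)\leqslant C\big(d(z,\xi)/r\big)^\alpha,\qquad z\in\Omega,\ \xi\in\pO,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
These facts hold under doubling and a Poincar\'e inequality as soon as the capacity of $\pO\cap\overline{B_r(\xi)}$ in $B_{2r}(\xi)$ is at least $c\,\meas(B_r(\xi))/r^2$ for all $\xi\in\pO$ and all small $r$; see \cite{BMS01} and \cite[Chapters 10 and 11]{BB11}. To check this condition, let $\psi$ be a Lipschitz function admissible for the capacity, and put $I:=r^2\meas(B_r(\xi))^{-1}\int|\nabla\psi|^2\dm$ and $r_j:=2^{-j}r$. For $\xi'\in\pO\cap B_r(\xi)$, the Poincar\'e inequality gives
$$1=\psi(\xi')\leqslant CI^{1/2}+C\sum_{j\geqslant0}r_j\Big(\fint_{B_{2r_j}(\xi')}|\nabla\psi|^2\dm\Big)^{1/2}.$$
By (R) and Fubini's theorem, the $\sigma$-average in $\xi'$ of the $j$-th term is at most $C2^{-j/2}I^{1/2}$. Hence $I\geqslant c$.
\end{proof}

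The last fact is a combination of the stability of the Laplacian \cite[Theorem 4.4]{AH18} with the splitting theorem \cite{Gig13}, in the form of \cite[Lemma 1.21]{AnBS19}.

\begin{lemma}\label{lem-limit}
Let $X_j$ be pointed $RCD(-\kappa_j,N)$ spaces, $\kappa_j\to0$, converging to $X_\infty$ in the pointed measured Gromov--Hausdorff sense. Locally uniform limits of harmonic functions on balls of $X_j$ are harmonic. Suppose that $y_j:X_j\to\R$ are uniformly Lipschitz and converge locally uniformly to $y$, and that $\Delta y_j\to0$ and $|\nabla y_j|\to1$ in $L^2$ on balls of any fixed radius about the base points. Then $X_\infty$ is a product $\R\times X'$, and $y$ is the $\R$-coordinate.
\end{lemma}

\section{Heat flow and a regularized distance}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume (R), (I) and (E). Let $r_0\leqslant1/100$ be a constant depending only on the data, to be fixed after \eqref{O-bound}. We fix $\xi\in\pO$ and $0<r\leqslant r_0$, and write
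$$B_\rho:=B_\rho(\xi),\qquad S:=\sigma(B_r),\qquad A:=\Omega\cap B_{10r}.$$
Note that $d(\cdot,\partial A)=\delta$ on $B_{4r}$. For $0<s\leqslant r$ we define
$$f_s:=P_{s^2/2}\one_A,\qquad h_s:=\Phi^{-1}(f_s),\qquad \beta_s:=1-s^2|\nabla h_s|^2,\qquad q_s:=s^2\Delta f_s+h_s\varphi(h_s).$$
The index $s$ is often omitted. Both $\beta$ and $q$ vanish when $A$ is replaced by a Euclidean half-space. By \eqref{BL},
\begin{equation}\label{sign}
-\kappa s^2\leqslant\beta_s\leqslant1.
\end{equation}

\begin{lemma}\label{lem-loc}
There are constants $H\geqslant1$ and $C_1>2$, depending only on the data, such that for $x\in B_{4r}$ and $0<s\leqslant r$:
\begin{enumerate}
\item $h_s(x)<H$ if $x\notin\Omega$ or $\delta(x)\leqslant2s$;
\item $h_s(x)>-H$ if $x\in\Omega$ or $\delta(x)\leqslant2s$;
\item $h_s(x)>H+1$ if $x\in\Omega$ and $\delta(x)\geqslant C_1s$.
\end{enumerate}
\end{lemma}

\begin{proof}
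In case (1), $B_{3s}(x)\setminus A$ contains a ball of radius $s/L$. This follows from (E) if $\delta(x)\leqslant2s$, and otherwise $B_s(x)\cap\Omega=\emptyset$. So $1-f_s(x)\geqslant c$ by \eqref{gauss}. Case (2) is the same with (I) in place of (E), and (3) follows from \eqref{heat1}.
\end{proof}

A dot will denote the operator $s\partial_s$. We put $\sH:=s\partial_s-s^2\Delta$, so that $\sH f=0$, and $\sL F(h):=F''(h)+hF'(h)$ for $F\in C^\infty(\R)$. Since $f=\Phi(h)$, the chain rule gives $\sH h=-(1-\beta)h$. Consequently,
\begin{equation}\label{chain}
\sH F(h)=-(1-\beta)\,\sL F(h),\qquad \partial_s(sh)=\dot h+h=\frac{q}{\varphi(h)},\qquad s^2\Delta h=\frac q{\varphi(h)}-h\beta.
\end{equation}
For a function $g=g_s(x)$ we use the notation
$$\av{g}=\av{g}_s:=\frac1s\int_Xg_s\dm .$$

We first settle the questions of integrability. The set $\partial A$ is contained in the union of $\pO\cap\overline{B_{10r}}$ and the sphere $\{d(\xi,\cdot)=10r\}$. By \eqref{layer} and the Bishop--Gromov inequality, its $s$-neighborhood has measure at most $CSs$. Hence its $ks$-neighborhood has measure at most $Ce^{Ck}Ss$ for $k\geqslant1$. By \eqref{heat1}, the function $G_s:=\min\{f_s,1-f_s\}^{1/4}$ therefore satisfies
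\begin{equation}\label{G}
G_s\leqslant C\exp\big(-c\,d^2(\cdot,\partial A)/s^2\big),\qquad \av{G}\leqslant CS,\qquad |\dot f|+|q|\leqslant CG^2.
\end{equation}
Here we used that $\min\{\Phi,1-\Phi\}$ is comparable to $\varphi(h)/(1+|h|)$. We call $F\in C^\infty(\R)$ a \emph{profile} if $F$, $F'$ and $F''$ are bounded by a polynomial times $\varphi$. Since $s\partial_sF(h)=(F'/\varphi)(h)\dot f$, \eqref{chain} and \eqref{G} imply that for every profile
\begin{equation}\label{profile}
|F(h)|+s|\nabla F(h)|+|s\partial_sF(h)|+s^2|\Delta F(h)|\leqslant C_FG.
\end{equation}
As $G$ has Gaussian decay, it follows that $F(h)\in D(\Delta)$, that $\int_X\Delta F(h)\dm=0$, and that we may differentiate under the integral sign. So \eqref{chain} yields
\begin{equation}\label{evol}
s\frac{d}{ds}\av{F(h)}=-\av{(F+\sL F)(h)}+\av{\beta\,\sL F(h)}.
\end{equation}

The next lemma is the main estimate of the paper.

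\begin{lemma}\label{lem-sq}
We have $\av{q^2+s^2|\nabla q|^2}_s\leqslant CS$ for all $0<s\leqslant r$, and
\begin{equation}\label{square}
\int_0^r\av{|\beta|\varphi(h)+q^2+s^2|\nabla q|^2+s^4(\Delta q)^2}_s\,\frac{ds}s\leqslant CS.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the term $|\beta|\varphi(h)$.} Since $\sL\varphi=-\varphi$, \eqref{evol} gives
$$s\frac d{ds}\av{\varphi(h)}=-\av{\beta\varphi(h)}.$$
We have $0\leqslant\av{\varphi(h)}\leqslant CS$, and $|\beta|\leqslant\beta+2\kappa s^2$ by \eqref{sign}. Integrating in $s$, we get the bound for the first term of \eqref{square}.

\emph{Step 2: the term $q^2$.} We write $\varphi$ for $\varphi(h)$, and put
$$Z(s):=\av{\varphi^2},\qquad Y(s):=\av{s^2|\nabla f|^2}=Z(s)-\av{\beta\varphi^2}.$$
Both take values in $[0,CS]$. Recall that $q=\dot f+h\varphi$. From $\dot f=s^2\Delta f$ and an integration by parts, $\av{\dot f^2}=\frac12(Y-\dot Y)$. From $2h\varphi\dot f=-s\partial_s(\varphi^2)$, we get $2\av{h\varphi\dot f}=-\dot Z-Z$. Therefore
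$$\av{q^2}=-\tfrac12\dot Y-\dot Z+\av{(h^2-\tfrac12)\varphi^2}-\tfrac12\av{\beta\varphi^2}.$$
Since $\sL(\varphi^2)=2(h^2-1)\varphi^2$, the identity \eqref{evol} for $F=\varphi^2$ reads
$$\dot Z=-2\av{(h^2-\tfrac12)\varphi^2}+2\av{\beta(h^2-1)\varphi^2}.$$
Combining the two formulas, we arrive at
\begin{equation}\label{identity}
\av{q^2}=-s\frac d{ds}\Big(\frac12Y+\frac32Z\Big)+\av{\beta\,(h^2-\tfrac32)\varphi^2}.
\end{equation}
The last term is at most $C\av{|\beta|\varphi}$. By Step 1, $\int_0^r\av{q^2}\,ds/s\leqslant CS$.

\emph{Step 3: the derivatives of $q$.} Put $J(s):=\av{s^2|\nabla q|^2}$. We have $\dot f_s=2P_{s^2/4}(\dot f_{s/\sqrt2})$ and $\||\nabla P_tg|\|_{L^2}^2\leqslant\|g\|^2_{L^2}/2t$. Together with \eqref{G}, and \eqref{profile} for $F=h\varphi$, this gives $J\leqslant CS$ and the first assertion of the lemma.

Next, $\sH\dot f=2\dot f$ and $\sL(h\varphi)=-2h\varphi$. So, by \eqref{chain},
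$$\dot q-s^2\Delta q=g:=2q-2\beta h\varphi .$$
Since $g^2\leqslant C(q^2+|\beta|\varphi)$, we have $\int_0^r\av{g^2}\,ds/s\leqslant CS$. The functions $\dot q$ and $\Delta q$ are bounded in $L^2(X)$, locally uniformly in $s\in(0,r]$. Hence $J$ is locally absolutely continuous, and $\av{\dot q\,s^2\Delta q}=\frac12(J-\dot J)$. Also $J=-\av{q\,s^2\Delta q}$. Multiplying the equation by $s^2\Delta q$, we obtain
$$\av{s^4(\Delta q)^2}=-\tfrac12\dot J-\av{(g+\tfrac12q)\,s^2\Delta q},$$
and therefore $\av{s^4(\Delta q)^2}\leqslant-\dot J+\av{(g+\frac12q)^2}$. We integrate this over $[\tau,r]$ with respect to $ds/s$, use $J(\tau)\leqslant CS$, and let $\tau\to0$. This bounds the last term of \eqref{square}. The remaining term is controlled by $J\leqslant\av{q^2+s^4(\Delta q)^2}$.
\end{proof}

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,H]$ and $\zeta=1$ on $[H+1,\infty)$. For $0<\tau<T\leqslant r$, the \emph{regularized distance} is
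$$D=D_{\tau,T}:=\int_\tau^Th_s^2\,\zeta'(h_s)\,ds.$$
To compute its Laplacian we introduce $\Theta(h):=\varphi(h)+h\Phi(h)-h\zeta(h)$. This is a profile, and
\begin{equation}\label{Theta}
\Theta'=\Phi-(h\zeta)',\qquad\Theta''=\varphi-(h\zeta)'',\qquad\Theta-h\Theta'=\varphi+h^2\zeta'.
\end{equation}
Since $|\Theta'|\leqslant C\varphi/(1+|h|)$, we have $|\sL\Theta|\leqslant C\varphi$. The function $\Theta'/\varphi$ is bounded, and so is its derivative $\sL\Theta/\varphi$. We put
$$b_s:=\frac{\Theta'(h_s)}{\varphi(h_s)}\,q_s,\qquad \mu_s:=\frac{\varphi(h_s)}s-s\,\Delta\Theta(h_s).$$

\begin{proposition}\label{prop-D}
{\rm(1)} On $B_{4r}$, the function $D$ vanishes outside $\Omega\cap\{2\tau<\delta<C_1T\}$ and satisfies $0\leqslant D\leqslant C\delta$. Moreover $D\geqslant c\,\delta$ on $B_{4r}\cap\Omega\cap\{C_1\tau\leqslant\delta\leqslant T\}$.

{\rm(2)} We have
\begin{gather}
\Delta D=\mu_\tau-\mu_T-\int_\tau^T\beta_s\varphi(h_s)\frac{ds}{s^2}-\int_\tau^T\Delta b_s\,ds,\label{LapD}\\
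s|\mu_s|\leqslant CG_s,\qquad |s\mu_s-(h\zeta)''(h_s)|\leqslant C\big(|q_s|+|\beta_s|\varphi(h_s)\big).\label{mu}
\end{gather}

{\rm(3)} We have $\int_X|\nabla b_s|^2\dm\leqslant CS/s$, and
\begin{equation}\label{b}
\int_0^r\Big(\int_X|\nabla b_s|^2\dm+s^2\int_{B_{4r}\cap\{\delta\leqslant2s\}}(\Delta b_s)^2\dm\Big)ds\leqslant CS.
\end{equation}
\end{proposition}

\begin{proof}
(1) Let $x\in B_{4r}$. By Lemma \ref{lem-loc}, $\zeta'(h_s(x))\neq0$ implies $x\in\Omega$ and $2s<\delta(x)<C_1s$. This gives the first statement. Now let $x\in\Omega$ and $C_1\tau\leqslant\delta(x)\leqslant T$. As $s$ runs through $[\delta(x)/C_1,\delta(x)/2]\subset[\tau,T]$, the value $h_s(x)$ crosses the interval $[H,H+1]$. While it is in this interval, $|\partial_sh_s(x)|\leqslant C/\delta(x)$ by \eqref{G}. Hence $D(x)\geqslant c\,\delta(x)\int h^2\zeta'(h)\,dh\geqslant c\,\delta(x)$.

(2) By \eqref{chain} and \eqref{Theta},
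$$\partial_s\big(s\Theta(h)\big)=\Theta-h\Theta'+\Theta'\cdot(\dot h+h)=\varphi(h)+h^2\zeta'(h)+b.$$
Also $\sH\varphi(h)=(1-\beta)\varphi(h)$, that is,
$$\Delta\varphi(h)=\partial_s\big(\varphi(h)/s\big)+\beta\varphi(h)/s^2 .$$
We integrate the first identity over $[\tau,T]$, apply $\Delta$, and insert the second. This gives \eqref{LapD}. All terms are in $L^2_{\rm loc}(X)$, because $h$, $|\nabla h|$ and $\Delta h$ are locally bounded, uniformly for $s\in[\tau,T]$. The first bound in \eqref{mu} follows from \eqref{profile}. For the second, \eqref{chain} gives $s^2\Delta\Theta(h)=(1-\beta)\Theta''+b-\beta h\Theta'$, so that
$$s\mu_s=(h\zeta)''(h_s)-b_s+\beta_s\,\sL\Theta(h_s).$$

(3) Everywhere we have $s|\nabla b|\leqslant C(|q|+s|\nabla q|)$. On $B_{4r}\cap\{\delta\leqslant2s\}$ we have $|h|\leqslant H$, and so $s^2|\Delta h|\leqslant C$ by \eqref{chain}. On this set, therefore, $s^2|\Delta b|\leqslant C(|q|+s|\nabla q|+s^2|\Delta q|)$. It remains to apply Lemma \ref{lem-sq}.
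\end{proof}

\section{Carleson estimates for bounded harmonic functions}\label{sec4}

We keep the notation of Section \ref{sec3}. By a \emph{pair} we mean $(x,\rho)\in X\times(0,1]$ with $\delta(x)\leqslant\rho$. To each pair we attach the region
$$U(x,\rho):=\{z\in\Omega:\ d(x,z)\leqslant20\rho,\ \ \delta(z)\geqslant\rho/(20L)\}.$$
The pair is \emph{good} if any two points of $U(x,\rho)$ can be joined in $\Omega\cap\{\delta\geqslant\rho/(40L^2)\}$ by a curve of length at most $40L\rho$. Otherwise it is \emph{bad}. Let $\nu$ be the restriction of the measure $\rho^{-2}\,d\meas(x)\,d\rho$ to the set of bad pairs.

If (U) holds, then every pair is good, because along the curve in (U) we have $\delta\geqslant\min\{\delta(x),\delta(y)\}/(L+1)$. In that case $\nu=0$, and the next lemma is not needed.

\begin{lemma}\label{lem-bad}
We have $\nu\big(B_{2r}\times(0,4r]\big)\leqslant CS$.
\end{lemma}

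\begin{proof}
\emph{Claim: there is $R\geqslant2$, depending only on the data, such that a pair with $x\in B_{2r}$ and $\rho\leqslant r/R$ is good provided that}
\begin{equation}\label{small}
\int_{\rho/R}^{2\rho}\int_{B_{R\rho}(x)}\big(|\beta|\varphi(h)+q^2\big)\dm\,\frac{ds}s\leqslant\frac{\meas(B_\rho(x))}R.
\end{equation}

Suppose not. Then for each $R=j$ we have a space $X_j$, a set $\Omega_j$ and a bad pair $(x_j,\rho_j)$ satisfying these assumptions. We rescale so that $\rho_j=1$ and $\meas(B_1(x_j))=1$. Along a subsequence, $(X_j,x_j)$ converges to an $RCD(0,N)$ space $X_\infty$.

The functions $sh_s$, $0<s\leqslant2$, are uniformly Lipschitz by \eqref{sign}, and $|h_s(\hat x_j)|\leqslant H$. Hence, for fixed $a,R'>0$, the function $\varphi(h)$ is bounded below on $B_{R'}(x_j)\times[a,2]$, uniformly in $j$. By \eqref{small}, $\beta\to0$ and $\partial_s(sh)=q/\varphi(h)\to0$ in $L^2$ on these sets. By \eqref{small} we can also choose $s_j\in[1,2]$ such that, at $s=s_j$, both functions tend to $0$ in $L^2(B_{R'}(x_j))$ for every $R'$.

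Put $y_j:=s_jh_{s_j}$. By \eqref{chain}, $\Delta y_j\to0$ and $|\nabla y_j|\to1$ in $L^2$ on balls. By Lemma \ref{lem-limit}, after passing to a subsequence, $X_\infty=\R\times X'$ and $y_j$ converges to the $\R$-coordinate $y$. For each fixed $s\in(0,1]$, the difference $sh_s-y_j$ tends to $0$ in $L^2$ on balls. It is uniformly Lipschitz, so $sh_s\to y$ locally uniformly. As $s$ is arbitrary, Lemma \ref{lem-loc} shows that
\begin{equation}\label{sides}
y\geqslant0\ \text{ at limits of points of }\Omega_j,\qquad y\leqslant0\ \text{ at limits of points of }X_j\setminus\Omega_j.
\end{equation}

Let $z_j,z_j'\in U(x_j,1)$ be points which cannot be joined as required. We may assume that geodesics from $z_j$ to $z'_j$ converge to a geodesic from $z$ to $z'$. The balls of radius $1/(20L)$ about $z_j$ and $z_j'$ lie in $\Omega_j$. So \eqref{sides} gives $y(z),y(z')\geqslant1/(20L)$. Since $y$ is affine along geodesics, $y\geqslant1/(20L)$ on the limit geodesic. By \eqref{sides} again, for large $j$ the geodesic from $z_j$ to $z'_j$ has distance at least $1/(40L)$ from $X_j\setminus\Omega_j$. Its length is at most $40$. This contradiction proves the Claim.

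Thus \eqref{small} fails for each bad pair with $x\in B_{2r}$ and $\rho\leqslant r/R$. By Fubini's theorem and doubling, the $\nu$-measure of these pairs is at most
$$C\int_0^r\av{|\beta|\varphi(h)+q^2}_s\frac{ds}s\leqslant CS.$$
The pairs with $r/R<\rho\leqslant4r$ contribute at most $R\,\meas(B_{2r})/r\leqslant CS$.
\end{proof}

Now let $M\geqslant1$, and let $u$ be a harmonic function on $\Omega$ with $1\leqslant u\leqslant e^M$. We put
$$w:=1-\frac{\log u}M .$$
By the chain rule and \eqref{CY},
\begin{equation}\label{w}
0\leqslant w\leqslant1,\qquad\Delta w=M|\nabla w|^2,\qquad|\nabla w|\leqslant\frac C{M\delta}.
\end{equation}
For a pair $(x,\rho)$ and for $\tau\geqslant0$, let
$$o(x,\rho):=\osc_{U(x,\rho)}w,\qquad\cO_\tau:=\int_{B_{2r}}\int_{\max\{\delta(x),\tau\}}^{4r}o(x,\rho)^2\,\frac{d\rho}{\rho^2}\dm(x).$$
If the pair is good, then \eqref{grad-osc}, applied to a chain of balls along the connecting curves, gives
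$$o(x,\rho)^2\leqslant\frac{C\rho^2}{\meas(B_\rho(x))}\int_{\Omega\cap B_{C\rho}(x)\cap\{\delta\geqslant c\rho\}}|\nabla w|^2\dm.$$
In this integral $\delta$ is comparable to $\rho$. For bad pairs we use $o\leqslant1$. By Fubini's theorem,
\begin{equation}\label{O-bound}
\cO_\tau\leqslant C\int_{\Omega\cap B_{C_2r}\cap\{\delta\geqslant\tau/C_2\}}|\nabla w|^2\delta\dm+\nu\big(B_{2r}\times(0,4r]\big).
\end{equation}
We now fix $r_0\leqslant 1/100$ so that $C_2r_0\leqslant1$.

Next we extend $w$ across $\pO$. For a pair $(x,\rho)$, let $W(x,\rho)$ be the mean value of $w$ with respect to the measure
$$\one_\Omega(z)\Big(3-\frac{d(x,z)}\rho\Big)_+\Big(\frac{\delta(z)}\rho-\frac1{2L}\Big)_+\dm(z).$$
By (I), applied to $B_\rho(\hat x)$, this measure has mass at least $c\,\meas(B_\rho(x))$. On $B_{3r}\setminus\pO$ we define
$$V(x):=w(x)\ \ \text{if }x\in\Omega,\qquad V(x):=W(x,\delta(x))\ \ \text{if }x\notin\overline\Omega.$$
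This is a continuous function with values in $[0,1]$.

\begin{lemma}\label{lem-ext}
For $0<s\leqslant r$ there are locally Lipschitz functions $V_s:B_{3r}\to[0,1]$, equal to $V$ on $\{\delta\geqslant2s\}$, such that for all $0<\tau<r$,
$$\int_\tau^r\int_{B_{2r}}\Big(\frac{|V-V_s|^2}{s^2}+|\nabla V_s|^2\Big)\dm\,ds\leqslant C\cN_\tau,\qquad\cN_\tau:=\min\{\cO_0,\ \cO_\tau+S\}.$$
\end{lemma}

\begin{proof}
Let $(x,\rho)$ and $(x',\rho')$ be pairs with $d(x,x')\leqslant\rho$ and $\rho/4\leqslant\rho'\leqslant4\rho$. The measure defining $W(x',\rho')$ is supported in $U(x,\rho)$, and its density is $C/\rho$-Lipschitz in $(x',\rho')$. So $W(x',\rho')$ lies between the infimum and the supremum of $w$ on $U(x,\rho)$, and it is Lipschitz in $(x',\rho')$ with constant $C\,o(x,\rho)/\rho$. It follows that, almost everywhere,
\begin{equation}\label{V-local}
|V(x)-W(x,\delta(x))|+\delta(x)|\nabla V|(x)\leqslant C\,o(x,\rho)\qquad\text{for }\delta(x)\leqslant\rho\leqslant2\delta(x).
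\end{equation}
For $x\in\Omega$ we have used here \eqref{grad-osc} and the inclusion $B_{\delta(x)/2}(x)\subset U(x,\rho)$.

We define
$$V_s:=\vartheta V+(1-\vartheta)W(\cdot,2s),\qquad\vartheta:=\min\{1,(\delta/s-1)_+\}.$$
The remarks above, with $\rho=\delta(x)+s$, give
$$|\nabla V_s|(x)\leqslant C\,\frac{o(x,\delta(x)+s)}{\delta(x)+s}.$$
Hence the gradient term contributes at most $C\cO_\tau\leqslant C\cN_\tau$. If $\delta(x)\leqslant2s$, we integrate $\partial_\rho W(x,\rho)$ from $\delta(x)$ to $2s$ and use \eqref{V-local} to get
$$|V-V_s|(x)\leqslant C\int_{\delta(x)}^{4s}o(x,\rho)\frac{d\rho}\rho.$$
We apply Hardy's inequality $\int_0^\infty s^{-2}(\int_0^sg)^2ds\leqslant4\int_0^\infty g^2$ for each fixed $x$. It shows that the first term contributes at most $C\cO_0$, and that its part over $\{\delta\geqslant\tau\}$ is at most $C\cO_\tau$. If $\delta(x)<\tau\leqslant s$, we also have
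$$|V-V_s|(x)\leqslant1+C\int_\tau^{2s}o(x,\rho)\frac{d\rho}\rho .$$
By Hardy's inequality and \eqref{layer}, the part over $\{\delta<\tau\}$ is thus at most $C(S+\cO_\tau)$.
\end{proof}

Let $\chi$ be the cut-off function \eqref{cutoff} for the ball $B_r$. Both Theorem \ref{thm-main} and Theorem \ref{thm-cme} will be deduced from the following inequality.

\begin{proposition}\label{prop-green}
For $0<\tau<T\leqslant r$ and $D=D_{\tau,T}$,
\begin{equation}\label{green}
M\int_\Omega\chi D|\nabla w|^2\dm+\int_X\chi V\mu_T\dm\leqslant\int_X\chi V\mu_\tau\dm+C(S\cN_\tau)^{1/2}+CS\Big(\frac Tr\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We multiply \eqref{LapD} by $\chi V$ and integrate. By Proposition \ref{prop-D}(1), ${\rm supp}\,\chi\cap{\rm supp}\,D$ is a compact subset of $\Omega$. So, by \eqref{w},
$$\int_X\chi V\Delta D\dm=\int_\Omega D\,\Delta(\chi w)\dm=\int_\Omega D\big(M\chi|\nabla w|^2+2\ip{\nabla\chi}{\nabla w}+w\Delta\chi\big)\dm.$$
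The last two terms of the integrand are bounded by $C/r$ and are supported in $B_{2r}\cap\{\delta\leqslant C_1T\}$. By \eqref{layer}, they contribute at most $CST/r$ in absolute value.

Since $\chi V\geqslant0$, the lower bound in \eqref{sign} gives
$$-\int_\tau^T\int_X\chi V\beta_s\varphi(h_s)\dm\,\frac{ds}{s^2}\leqslant\kappa\int_0^Ts\av{\varphi(h)}_s\,ds\leqslant CST^2.$$

Finally, we write
$$\int_X\chi V\Delta b_s\dm=\int_X\Big(\chi(V-V_s)\Delta b_s-\chi\ip{\nabla V_s}{\nabla b_s}-V_s\ip{\nabla\chi}{\nabla b_s}\Big)\dm,$$
and integrate over $s\in[\tau,T]$. Recall that $V-V_s$ vanishes on $\{\delta\geqslant2s\}$. By the Cauchy--Schwarz inequality, \eqref{b} and Lemma \ref{lem-ext}, the first two terms give at most $C(S\cN_\tau)^{1/2}$ in absolute value. Since $\meas(B_{2r})\leqslant CSr$, the third gives at most
$$\frac Cr\,(Sr)^{1/2}\int_0^T\Big(\frac Ss\Big)^{1/2}ds\leqslant CS\Big(\frac Tr\Big)^{1/2}.$$
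As $T\leqslant r\leqslant1$, these estimates imply \eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cme}{\rm(1)}]
We will show that, for $w$ as above,
\begin{equation}\label{cme-w}
\int_{\Omega\cap B_r(\xi)}|\nabla w|^2\delta\dm\leqslant\frac CM\,\sigma(B_r(\xi))\qquad\text{for all }\xi\in\pO,\ 0<r\leqslant1.
\end{equation}
For $\|v\|_{L^\infty}=1$, the theorem follows from the case $u=(3+v)/2$, $M=1$.

For $\tau>0$, put
$$\Lambda_\tau:=\sup_{\xi\in\pO,\ 0<r\leqslant1}\ \frac1{\sigma(B_r(\xi))}\int_{\Omega\cap B_r(\xi)\cap\{\delta\geqslant C_1\tau\}}|\nabla w|^2\delta\dm.$$
By \eqref{w} and \eqref{layer}, each layer $\{a\leqslant\delta\leqslant2a\}$ contributes at most $CM^{-2}\sigma(B_r(\xi))$ to the integral in \eqref{cme-w}. In particular $\Lambda_\tau<\infty$.

Radii $r\leqslant\tau$ contribute nothing to $\Lambda_\tau$. Let $\tau<r\leqslant r_0$. By \eqref{O-bound}, Lemma \ref{lem-bad} and the bound for layers, $\cN_\tau\leqslant CS(1+\Lambda_\tau)$. We apply \eqref{green} with $T=r$. By \eqref{mu} and \eqref{G}, the terms containing $\mu_T$ and $\mu_\tau$ are bounded by $CS$. By Proposition \ref{prop-D}(1), we obtain
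$$M\int_{\Omega\cap B_r\cap\{\delta\geqslant C_1\tau\}}|\nabla w|^2\delta\dm\leqslant CS\big(1+\Lambda_\tau^{1/2}\big).$$
The same bound holds for $r_0<r\leqslant1$. Indeed, $\{\delta<r_0/2\}$ is covered by at most $C$ balls of radius $r_0$ centered on $\pO$, and the rest of $\Omega$ is covered by at most $C$ layers.

Thus $M\Lambda_\tau\leqslant C(1+\Lambda_\tau^{1/2})$. Since $M\geqslant1$ and $\Lambda_\tau$ is finite, we get first $\Lambda_\tau\leqslant C$, and then $\Lambda_\tau\leqslant C/M$. Letting $\tau\to0$ proves \eqref{cme-w}.
\end{proof}

\section{Absolute continuity of harmonic measure}\label{sec5}

We use \eqref{green} a second time. The point is that \eqref{cme-w} makes its error terms small when $M$ is large.

\begin{proposition}\label{prop-big}
There are $\varepsilon,\eta_0\in(0,1)$, depending only on the data, with the following property. Let $\xi\in\pO$, $0<r\leqslant r_0$, and let $F\subset\pO$ be a Borel set. Suppose that
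$$\nu\big(B_{2r}\times(0,4r]\big)\leqslant\varepsilon S\qquad\text{and}\qquad\sigma(B_{3r}\setminus F)\leqslant\varepsilon S.$$
Then $\omega^z(F)\geqslant\eta_0$ for some $z$ in the compact set $Q:=\Omega\cap\overline{B_{2r}}\cap\{\delta\geqslant\varepsilon^2r\}$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be small, $M:=1/\varepsilon$ and $\eta_0:=e^{-M}$. The constants $c,C$ in this proof do not depend on $\varepsilon$. Suppose that $\omega^z(F)<\eta_0$ for all $z\in Q$. By the outer regularity of harmonic measure, the Harnack inequality and the compactness of $Q$, we may enlarge $F$ and assume that it is open in $\pO$.

We apply Section \ref{sec4} to
$$u(z):=1+(e^M-1)\,\omega^z(F).$$
On $Q$ we have $u\leqslant2$, and so $1-w\leqslant\varepsilon$. By \eqref{O-bound} and \eqref{cme-w}, $\cN_\tau\leqslant\cO_0\leqslant C\varepsilon S$. By \eqref{square}, there is $T\in[\varepsilon^2r,\varepsilon r]$ with
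\begin{equation}\label{T}
\av{|\beta|\varphi(h)+q^2}_T\leqslant\frac{CS}{|\log\varepsilon|}.
\end{equation}
For this $T$ and all $\tau<T$, \eqref{green} gives
\begin{equation}\label{top-bottom}
\int_X\chi V\mu_T\dm\leqslant\int_X\chi V\mu_\tau\dm+C\varepsilon^{1/2}S.
\end{equation}

\emph{Claim 1: $\limsup_{\tau\to0}\int_X\chi V\mu_\tau\dm\leqslant C\varepsilon S$.}

By \eqref{decay}, $w$ tends to $0$ at each point of $F$, and hence so does $V$. If we put $V:=\one_{\pO\setminus F}$ on $\pO$, then $V$ is upper semicontinuous on $B_{3r}$. By \eqref{mu} and \eqref{G},
$$\chi|\mu_\tau|\leqslant C\tau^{-1}\exp(-c\,\delta^2/\tau^2).$$
So, by \eqref{layer}, the measures $\chi|\mu_\tau|\meas$ have bounded mass. Each weak limit $\mu$ of them, as $\tau\to0$, is supported in $\pO\cap\overline{B_{2r}}$ and satisfies $\mu(B)\leqslant C\sigma(B)$ for all balls $B$ centered on $\pO$. As $\sigma$ is doubling, $\mu\leqslant C\sigma$. By upper semicontinuity, the upper limit is at most $C\sigma(B_{3r}\setminus F)\leqslant C\varepsilon S$.

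\emph{Claim 2: $\int_X\chi V\mu_T\dm\geqslant cS-CS|\log\varepsilon|^{-1/3}$.}

By Lemma \ref{lem-loc}, $\varphi(h_T)\geqslant c$ on $B_r\cap\{\delta<T\}$. Hence the definition of $\mu_T$, together with \eqref{layer}, \eqref{cutoff} and \eqref{profile}, gives
$$\int_X\chi\mu_T\dm=\av{\chi\varphi(h)}_T-T\int_X\Theta(h_T)\Delta\chi\dm\geqslant cS-C\varepsilon^2S.$$
By Lemma \ref{lem-loc} again, the points of $B_{2r}$ where $(h\zeta)''(h_T)\neq0$ belong to $Q$, and $1-V\leqslant\varepsilon$ there. So \eqref{mu} gives
$$\Big|\int_X\chi(1-V)\mu_T\dm\Big|\leqslant C\varepsilon S+C\av{|q|+|\beta|\varphi(h)}_T.$$
By H\"older's inequality and \eqref{G},
$$\av{|q|}\leqslant\av{q^2}^{1/3}\av{|q|^{1/2}}^{2/3}\leqslant C\av{q^2}^{1/3}S^{2/3}.$$
Claim 2 now follows from \eqref{T}.

The two claims and \eqref{top-bottom} give $c\leqslant C|\log\varepsilon|^{-1/3}$. This is false if $\varepsilon$ is small enough.
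\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cme}{\rm(2)}]
By Lemma \ref{lem-bad} and a finite covering, $\nu(X\times(0,r_0])<\infty$. So $\nu(X\times(0,a])\to0$ as $a\to0$. By the $5r$-covering lemma, the set of $\xi\in\pO$ such that
$$\nu\big(B_{2r}(\xi)\times(0,4r]\big)>\varepsilon\,\sigma(B_r(\xi))\quad\text{for arbitrarily small }r$$
has $\sigma$-measure at most $C\varepsilon^{-1}\nu(X\times(0,a])$ for every $a>0$. Hence it is a null set. If $\sigma(F)>0$, we take a density point $\xi$ of $F$ outside this set. For small $r$, Proposition \ref{prop-big} then gives a point $z$ with $\omega^z(F)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Now $\Omega$ is connected, so all the measures $\omega^z$ have the same null sets. By Theorem \ref{thm-cme}(2), $\sigma\ll\omega^z$. It remains to prove \eqref{Ainfty}.

Recall that $\nu=0$. Given $z\in\Omega$, we apply Proposition \ref{prop-big} with $\xi=\hat z$ and $r=r_0\delta(z)$, and then the Harnack inequality along the curve in (U). Passing to complements, we find $\theta,\eta\in(0,1)$, depending only on the data, such that for Borel sets $E\subset\pO$,
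\begin{equation}\label{criterion}
\sigma(E\cap B^z)\leqslant\theta\,\sigma(B^z)\quad\Longrightarrow\quad\omega^z(E)\leqslant1-\eta.
\end{equation}
For $x\in\overline\Omega$, let $\cM g(x)$ be the supremum of $\fint_B|g|\,d\sigma$ over all open balls $B\ni x$ centered on $\pO$. We will prove that
\begin{equation}\label{maximal}
\omega^z(E)\leqslant C\big(\cM\one_E(z)\big)^\gamma .
\end{equation}
Every such ball $B\ni z$ has radius at least $\delta(z)$, so $\sigma(B)\geqslant c\,\sigma(B^z)$. Hence \eqref{maximal} implies \eqref{Ainfty}. The same remark and the outer regularity of $\sigma$ show that it is enough to prove \eqref{maximal} for open $E$.

Let $E$ be open, let $E'\subset E$ be compact, and put $m:=\cM\one_E$. For $0<\lambda<1$ we define
$$E_\lambda:=\{\xi\in\pO:m(\xi)>\lambda\},\qquad a(\lambda):=\sup\{\omega^z(E'):z\in\Omega,\ m(z)\leqslant\lambda\},$$
with $\sup\emptyset=0$. The set $E_\lambda$ is open and contains $E$. We claim that there are $C_4>C_3>1$ such that the function $v(z):=\omega^z(E_{\lambda/C_3})$ satisfies
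\begin{equation}\label{v}
v(z)\geqslant1-\frac\eta2\ \ \text{if }m(z)>\lambda,\qquad v(z)\leqslant1-\eta\ \ \text{if }m(z)\leqslant\frac\lambda{C_4}.
\end{equation}

By \eqref{decay}, there is $R$ such that $\omega^z(B_{R\delta(z)}(\hat z))\geqslant1-\eta/2$ for all $z$. If $m(z)>\lambda$, then $E$ has density greater than $\lambda$ in some ball $B\ni z$, and $(R+2)B\supset B_{R\delta(z)}(\hat z)$. By doubling, $\pO\cap B_{R\delta(z)}(\hat z)\subset E_{\lambda/C_3}$ for a suitable $C_3$. This proves the first inequality.

Now let $m(z)\leqslant\lambda/C_4$. If a ball $B$ centered on $\pO$ meets $B^z$ and has radius at least $\delta(z)$, then $z\in4B$. So $E$ has density at most $C\lambda/C_4\leqslant\lambda/C_3$ in $B$, provided $C_4$ is large. The smaller balls meeting $B^z$ lie in $2B^z$. Hence the weak $(1,1)$ maximal inequality gives
$$\sigma(E_{\lambda/C_3}\cap B^z)\leqslant\frac{CC_3}\lambda\,\sigma(E\cap2B^z)\leqslant\frac{CC_3}{C_4}\,\sigma(B^z).$$
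For large $C_4$, the second inequality in \eqref{v} follows from \eqref{criterion}.

Consider the open set $\mathcal G:=\{z\in\Omega:v(z)<1-\eta/2\}$. By \eqref{v} and continuity, $\omega^z(E')\leqslant a(\lambda)$ on $\overline{\mathcal G}\cap\Omega$. On $\partial\mathcal G\cap\Omega$ we have $v=1-\eta/2$. By \eqref{decay}, $v$ tends to $1$ at the points of $E$. So the points of $\partial\mathcal G\cap\pO$ are not in $E$, and $\omega^z(E')$ tends to $0$ at them. The maximum principle now gives
$$\omega^z(E')\leqslant\frac{a(\lambda)}{1-\eta/2}\,v(z)\qquad\text{on }\mathcal G.$$
By the second inequality in \eqref{v}, we conclude that
$$a(\lambda/C_4)\leqslant\frac{1-\eta}{1-\eta/2}\,a(\lambda).$$
Since $a$ is nondecreasing and $a\leqslant1$, iteration yields $a(\lambda)\leqslant C\lambda^\gamma$. Taking the supremum over $E'$, we get \eqref{maximal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Lp}]
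Choose $p_1$ with $1/\gamma<p_1<p$. By \eqref{maximal} and Chebyshev's inequality,
$$\int|g|\,d\omega^z\leqslant C\int_0^\infty\min\Big\{1,\Big(\frac{\cM(|g|^{p_1})(z)}{t^{p_1}}\Big)^\gamma\Big\}dt\leqslant C_p\big(\cM(|g|^{p_1})(z)\big)^{1/p_1}.$$
Approximating $g$ in $L^p(\sigma)$ by continuous functions, we see that $u$ is a locally uniform limit of harmonic functions, and hence is harmonic. If $d(z,\xi)\leqslant2L\delta(z)$, then $\cM(|g|^{p_1})(z)\leqslant C\cM(|g|^{p_1})(\xi)$ by doubling. So \eqref{Dp} follows from the boundedness of $\cM$ on $L^{p/p_1}(\sigma)$. Nontangential convergence holds for continuous $g$ by Lemma \ref{lem-hm}, and it extends almost everywhere to $g\in L^p(\sigma)$ by density and \eqref{Dp}.
\end{proof}

\section{The converse on non-collapsed spaces}\label{sec6}

We need two known results.

\begin{itemize}
\item[(a)] A non-collapsed pointed limit of $RCD(K,n)$ spaces $(X_j,d_j,\mathcal H^n)$ with no boundary has no boundary \cite[Theorem 1.6]{BNS22}. In such a space the tangent cone is $\R^n$ outside a set of Hausdorff dimension at most $n-2$ \cite{DPG18,BNS22}.
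\item[(b)] Let $\Omega'\subset\R^n$, $n\geqslant3$, be a uniform domain, possibly unbounded, with $(n-1)$-Ahlfors regular boundary. If its Poisson kernels satisfy a scale-invariant $L^q$ bound for some $q>1$, then $\partial\Omega'$ is uniformly rectifiable \cite{HMU14}, and hence $\Omega'$ has exterior corkscrews \cite[Theorems 1.1 and 1.2]{AHMNT17}. In particular, this holds if $\Omega'$ satisfies \eqref{Ainfty}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
In this proof the constants may depend on $X$ and $\Omega$. The implication (1)$\Rightarrow$(3) is Corollary \ref{cor-Lp}.

Assume (3), and let $u$ be the harmonic extension of $g\in C(\pO)$. Since $|u(z)|\leqslant u^*$ on $\pO\cap B_{\delta(z)}(\hat z)$, we have $|u(z)|^p\sigma(B^z)\leqslant C\int|g|^pd\sigma$. Letting $g$ decrease to the characteristic function of a compact set, we get (2) with $\gamma=1/p$.

Now assume (2), and suppose that (E) fails for every $L$. Then there are $\xi_j\in\pO$ and $r_j\to0$ such that $B_{r_j}(\xi_j)\setminus\Omega$ contains no ball of radius $r_j/j$. For $x\in\overline\Omega$ and $\rho\leqslant1$, the measure $\mathcal H^n(B_\rho(x))$ is comparable to $\rho^n$. Hence $\sigma$ is $(n-1)$-Ahlfors regular. Along a subsequence, $(X,d/r_j,\xi_j)$ converges to a non-collapsed $RCD(0,n)$ space, and $\pO$ converges to an $(n-1)$-Ahlfors regular closed set containing the base point. By (a), this set contains a point with tangent cone $\R^n$ at distance less than $1/2$ from the base point.

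We blow up at this point and take a diagonal sequence. This gives new $\xi_j\in\pO$ and $r_j\to0$ such that $X_j:=(X,d/r_j,\xi_j)$ converges to $\R^n$, and, in $X_j$,
\begin{equation}\label{noext}
B_j(\xi_j)\setminus\Omega\ \text{ contains no ball of radius }1/j.
\end{equation}
We may assume that $\pO\subset X_j$ converges to a closed set $\Sigma\subset\R^n$, and that $\sigma_j:=r_j^{1-n}\sigma$ converges weakly to an $(n-1)$-Ahlfors regular measure $\sigma_\infty$ with support $\Sigma$. Put $\Omega':=\R^n\setminus\Sigma$. Then $\partial\Omega'=\Sigma$ and $\overline{\Omega'}=\R^n$. By \eqref{noext}, if $z_j\in X_j$ converges to a point of $\Omega'$, then $z_j\in\Omega$ for large $j$. Passing to the limit with the curves in (U), we see that $\Omega'$ is a uniform domain.

Let $g:\R^n\to[0,1]$ be Lipschitz with compact support. Choose uniformly Lipschitz functions $g_j:X_j\to[0,1]$, with uniformly bounded supports, which converge to $g$, and let $u_j(z):=\int g_j\,d\omega^z$. By \eqref{Ainfty} and Jensen's inequality,
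$$u_j(z)=\int_0^1\omega^z(\{g_j>t\})\,dt\leqslant C\Big(\frac1{\sigma_j(B^z)}\int g_j\,d\sigma_j\Big)^\gamma.$$
The estimates \eqref{CY} and \eqref{decay} are scale invariant and do not use (E), so the $u_j$ are equicontinuous on $\overline\Omega\subset X_j$. By Lemma \ref{lem-limit}, a subsequence converges to a continuous function $u\geqslant0$ on $\R^n$, which is harmonic in $\Omega'$ and equals $g$ on $\Sigma$. Such a function dominates the Perron solution with boundary values $g$. So the harmonic measure $\omega'$ of $\Omega'$ satisfies
$$\int g\,d\omega'^{\,z}\leqslant u(z)\leqslant C\Big(d(z,\Sigma)^{1-n}\int g\,d\sigma_\infty\Big)^\gamma,\qquad z\in\Omega'.$$
Letting $g$ decrease to the characteristic function of a compact set, we find that $\Omega'$ satisfies \eqref{Ainfty}. By (b), $\Omega'$ has exterior corkscrews. This contradicts $\overline{\Omega'}=\R^n$, and proves (2)$\Rightarrow$(1).
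\end{proof}

\end{document}
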